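\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation and conventions}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
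\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}

\title[Hilbert schemes of at most seven points on 3-folds]
{On Hilbert schemes of at most seven points on 3-folds:
Linkage and tautological sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14B05, 13C40, 14F17}
\keywords{Hilbert scheme, tautological sheaf, linkage, rational singularity}

\begin{document}

\begin{abstract}
Hu verified Zhou's formula for the Euler characteristics of tautological
sheaves for at most $6$ points on a toric 3-fold, and conditionally for $7$
points, by localization and computer algebra. We give a short proof that uses
neither. It is unconditional for at most $7$ points on any smooth proper
3-fold, and it determines the direct images of the sheaves on the symmetric
product. Along the way we show that these Hilbert schemes are normal and
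Gorenstein with rational singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a smooth surface, the cohomology of exterior powers of tautological line
bundle constructions on the Hilbert scheme of points is well understood; see
\cite{EGL01,Dan01,Sca09,WZ14,Kru18}. Much less is known for a 3-fold, whose
Hilbert schemes are singular from four points on.

Let $X$ be a smooth proper variety over an algebraically closed field $\Bbbk$
of characteristic zero, and write $X^{[n]}=\Hilb^n(X)$. A line bundle $L$ on
$X$ gives a \emph{tautological sheaf} $L^{[n]}$ on $X^{[n]}$, the vector bundle
with fiber $H^0(Z,L|_Z)$ at $Z$. For vector bundles $\mathcal E,\cF$, put
$\Lambda_u\mathcal E=\sum_i u^i\wedge^i\mathcal E$ and
$\chi(\mathcal E,\cF)=\sum_i(-1)^i\dim\Ext^i(\mathcal E,\cF)$. The following
conjecture of Zhou \cite{WZ14} is stated here in the form given by Hu
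\cite[Conjecture 1.1]{Hu25}.

\begin{conjecture}\label{conj}
If $\dim X\geq2$ and $K,L$ are line bundles on $X$, then
\begin{equation}\label{eq-zhou}
1+\sum_{n\geq1}\chi\bigl(\Lambda_{-v}K^{[n]},\Lambda_{-u}L^{[n]}\bigr)Q^n
=\exp\Bigl(\sum_{n\geq1}\chi(\Lambda_{-v^n}K,\Lambda_{-u^n}L)\frac{Q^n}{n}\Bigr).
\end{equation}
\end{conjecture}

Hu's main theorem \cite[Theorem 1.7]{Hu25} is that \eqref{eq-zhou} holds modulo
$Q^7$ for equivariant line bundles on smooth proper toric 3-folds, and modulo
$Q^8$ if one grants a conjecture on equivariant local structures
\cite[Conjecture 4.23]{Hu25}. The toric hypothesis is removed in \cite{Hu21} by
degeneration. Hu's proof simplifies the equations of the Hilbert scheme at each
singular torus-fixed point, computes the equivariant Hilbert functions there,
and sums the contributions of all fixed points by computer. We give a proof by
hand of the following statement, which contains both parts of his theorem.

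\begin{theorem}\label{thm-main}
Formula \eqref{eq-zhou} holds modulo $Q^8$ for every smooth proper 3-fold $X$
and all line bundles $K,L$ on $X$.
\end{theorem}

We deduce it from an isomorphism of sheaves. Let
$\pi\colon X^n\to X^{(n)}=X^n/\fS_n$ be the quotient map,
$\rho\colon X^{[n]}\to X^{(n)}$ the Hilbert--Chow morphism, and
$L^{\boxplus n}=\bigoplus_i\mathrm{pr}_i^*L$ on $X^n$.

\begin{theorem}\label{thm-mckay}
For $X,K,L$ as in Theorem~\ref{thm-main}, $n\leq7$, and all $a,b$,
\begin{equation}\label{eq-mckay}
R\rho_*\bigl((\wedge^aK^{[n]})^\vee\otimes\wedge^bL^{[n]}\bigr)\cong
\Bigl(\pi_*\bigl((\wedge^aK^{\boxplus n})^\vee\otimes
\wedge^bL^{\boxplus n}\bigr)\Bigr)^{\fS_n}.
\end{equation}
\end{theorem}

The corresponding equality in $K$-theory is conjectured in
\cite[Section 5.4]{Hu25}. The two sides of \eqref{eq-mckay} visibly agree away
from the diagonals. It is therefore enough to show that the left-hand side is a
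maximal Cohen--Macaulay sheaf, and we prove this by adding one point at a time.
The induction needs only qualitative information on the singularities: an
integrability property of the universal ideal, and the next theorem.

\begin{theorem}\label{thm-local}
For a smooth 3-fold $X$ and $n\leq7$, the Hilbert scheme $X^{[n]}$ is normal
and Gorenstein and has rational singularities.
\end{theorem}

This is \cite[Theorem 1.6]{Hu25}, except for the rationality when $n=7$, which
is posed as a question in \cite[Section 6]{Hu25}. Since the information we need
is preserved by linkage, only two ideals have to be examined directly, and one
calculation treats both.

\begin{remark}\label{rem-credit}
Several of our tools come from earlier work. The reduction to Borel fixed
ideals is used in \cite{Hu25}. That linked ideals have smoothly equivalent
deformation spaces goes back to Buchweitz \cite{Buc81}; Jelisiejew, Ramkumar,
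and Sammartano \cite[Section 5]{JRS24} applied this to the singularities of
$\Hilb^n(\bA^3)$. The integrability part of Lemma~\ref{lem-link} is a variant
of Niu's comparison of log canonical thresholds under generic linkage
\cite{Niu14}. Induction through nested Hilbert schemes is a standard method for
surfaces \cite{EGL01,Dan01,Hai01}. Theorem~\ref{thm-mckay} is modeled on the
results of Scala \cite{Sca09} and Krug \cite{Kru18} for surfaces, and the
cohomology of its right-hand side is computed in
\cite[Proposition 4.1]{Kru18}. We prove everything we need of these ideas. No
result of \cite{Hu21,Hu25,JRS24} is used, and
\cite[Conjecture 4.23]{Hu25} is bypassed rather than proved.
\end{remark}

The sections are arranged as follows.
\begin{enumerate}
\item Section~\ref{sec-eq} describes the Hilbert scheme near the two
exceptional ideals by a classical ring of invariants.
\item Section~\ref{sec-prop} links every other Borel fixed ideal of colength at
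most $7$ to a smaller one. This gives Theorem~\ref{thm-local} and the
integrability property.
\item Section~\ref{sec-euler} carries out the induction and proves
Theorems~\ref{thm-mckay} and~\ref{thm-main}.
\end{enumerate}

\begin{notation}\label{nota}\leavevmode
\begin{enumerate}
\item Our data descend to a finitely generated field. Dimensions of cohomology
groups, vanishing of direct images, and the local properties of schemes and
sheaves considered here are unaffected by field extension in characteristic
zero. So we take $\Bbbk=\bC$. If $X$ is not quasi-projective, $X^{[n]}$ and
$X^{(n)}$ are understood as algebraic spaces.
\item We write $S=\bC[x,y,z]$, $\fm=(x,y,z)$, $H_n=\Hilb^n(\bA^3)$, and
$V=\cO^{[n]}$. The ideal sheaf of the universal subscheme of $H_n\times\bA^3$
is $\cI$. A point of $H_n$ is written either as an ideal or as a subscheme.
\item\label{nota-L2} A top-degree form $\sigma$ on the smooth locus of a
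variety defines a measure $|\sigma|^2$, which we extend by zero to the whole
variety. On a smooth variety, a rational top-degree form is regular if and only
if it is locally square integrable. By Kempf's criterion
\cite[Section 5.1]{KM98}, a normal Cohen--Macaulay variety $W$ with a
resolution $\alpha\colon Y\to W$ has rational singularities if and only if
$\alpha_*\omega_Y=\omega_W$. For Gorenstein $W$, this says that the local
generators of $\omega_W$ are locally square integrable.
\end{enumerate}
\end{notation}

\section{Local equations at two Borel fixed ideals}\label{sec-eq}

For $r\geq3$, consider the ideal
\[
I_r=(x,y)^{r-1}+(xz,yz,z^2),\qquad\text{of colength } n=\tbinom r2+1.
\]
The goal of this section is to describe $H_n$ near $I_r$. We shall need only
$I_3=\fm^2$ and $I_4$, of colengths $4$ and $7$.

\subsection{A ring of invariants}

Let $W_r$ be the affine scheme of triples $(M,a,b)$, where $M$ is an $r\times r$
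matrix, $a$ a column, and $b$ a row, subject to
\begin{equation}\label{eq-W}
bM=0,\qquad Ma=0,\qquad \adj M=ab.
\end{equation}
Here $\adj M$ is the adjugate matrix.

\begin{lemma}\label{lem-W}
The scheme $W_r$ is a normal Gorenstein variety of dimension $r^2$ with
rational singularities.
\end{lemma}

\begin{proof}
Let $\SL_{r-1}$ act on pairs of matrices $(B,C)$, of sizes $r\times(r-1)$ and
$(r-1)\times r$, by $(Bg^{-1},gC)$. We apply the two fundamental theorems of
invariant theory \cite[Theorems 2.6.A and 2.14.A]{Wey46}. By the first, the
invariants are generated by the entries of $M=BC$, the signed maximal minors
$b_i$ of $B$, and the signed maximal minors $a_j$ of $C$. By the second, the
relations are generated by \eqref{eq-W} and the Pl\"ucker relations, and the
latter are trivial for $r$ vectors in dimension $r-1$.

Thus $\cO(W_r)$ is the ring of invariants of a connected semisimple group
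acting linearly on a polynomial ring. Such a ring is factorial, and it has
rational singularities by Boutot's theorem \cite{Bou87}. Being factorial and
Cohen--Macaulay, it is Gorenstein. On the open set $b_1\neq0$, the row $b$ and
the last $r-1$ rows of $M$ can be chosen freely and determine the remaining
entries, so the dimension is $r^2$.
\end{proof}

\subsection{Haiman neighborhoods}

Give $x,y,z$ the weights $1,1,r-2$. The monomials outside $I_r$ are exactly
those of weight at most $r-2$. Let $U_r\subset H_n$ be the open subscheme on
which they form a basis of $V$. It is affine, say $U_r=\Spec A$, and $A$ is
generated by the coefficients in the expansions of the monomials of $I_r$ in
this basis; see \cite{Hai98} and \cite[Chapter 18]{MS05}. These coefficients
have positive weight. So $A$ is positively graded with $A_0=\bC$, and $A_+$ is
the maximal ideal of the point $I_r$.

\begin{proposition}\label{prop-chart}
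There is an isomorphism $U_r\cong W_r\times\bA^{2+\binom{r-1}2}$.
\end{proposition}

\begin{proof}
Let $N$ be the universal quotient of $A[x,y,z]$. We resolve it over $R=A[x,y]$
and read off $(M,a,b)$ from the resolution. \emph{Degree} will mean degree in
$x,y$, and $(0)$ denotes evaluation at $x=y=0$.

\smallskip
\emph{Step} 1: \emph{The resolution.}
Let $x_0,y_0\in A$ be the coefficients of $z$ in the expansions of $xz$ and
$yz$, and replace $x,y$ by $x-x_0,y-y_0$. The monomials of weight at most $r-2$
are still a basis of $N$, and in $N$ we have
\begin{equation}\label{eq-rel}
F_i+b_iz=0\quad(1\leq i\leq r),\qquad f+xz=0,\qquad g+yz=0,\qquad z^2=h+cz.
\end{equation}
Here $b_i,c\in A$, and $F_i-x^{r-i}y^{i-1}$, $f$, $g$, $h$ are elements of $R$
of degree at most $r-2$. Put
\[
\Phi=\begin{pmatrix}\varphi\\ \beta\end{pmatrix}
=\begin{pmatrix}F_1&\cdots&F_r&f&g\\ b_1&\cdots&b_r&x&y\end{pmatrix},
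\qquad
\bar\Phi=\begin{pmatrix}x^{r-1}&\cdots&y^{r-1}&0&0\\
0&\cdots&0&x&y\end{pmatrix}.
\]
Write $e_i$ for the standard basis vectors. Let $\bar\Psi$ be the
$(r+2)\times r$ matrix with columns $ye_j-xe_{j+1}$, for $j=1,\dots,r-1$ and
$j=r+1$. Then $\bar\Psi,\bar\Phi$ form the usual free resolution of
$R/(x,y)^{r-1}\oplus R/(x,y)$.

Filter $R^2=R\oplus Rz$ by degree, counting $z$ with degree $r-2$. Each column
of $\Phi\bar\Psi$ has degree at most $r-1$ and maps to zero in $N$. After
subtracting a unique $A$-linear combination of the columns of $\Phi$, it has
degree at most $r-2$, and then it vanishes by the basis property. This gives a
matrix $\Psi$ with $\Phi\Psi=0$ such that $\Psi-\bar\Psi$ has entries in $A$,
of weight $1$. The complex
\begin{equation}\label{eq-res}
0\longrightarrow R^r\xrightarrow{\ \Psi\ }R^{r+2}\xrightarrow{\ \Phi\ }R^2
\xrightarrow{(1,z)}N\longrightarrow0
\end{equation}
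is exact, because its associated graded complex is the resolution above.

The first structure theorem of Buchsbaum and Eisenbud \cite[Theorem 3.1]{BE74},
valid over any noetherian ring, says that in such an exact complex the maximal
minors of $\Phi$ are a fixed multiple of the complementary minors of $\Psi$.
That is, for some $\delta\in R$,
\begin{equation}\label{eq-BE}
\Delta_{ij}:=\varphi_i\beta_j-\varphi_j\beta_i
=\delta\det(\Psi\,|\,e_i\,|\,e_j)\quad\text{for all }i,j.
\end{equation}
For $(i,j)=(1,r+1)$, both $\Delta_{ij}$ and the determinant have leading form
$\pm x^r$. Hence $\delta=\pm1$.

\smallskip
\emph{Step} 2: \emph{The map to $W_r$.}
Let $M$ consist of the first $r$ rows of $\Psi$, and let $b=(b_1,\dots,b_r)$.
From $\beta\Psi=0$ we get $bM(0)=0$.

Multiplying $\varphi_i+\beta_iz=0$ by $z$ gives
$h\beta_i+(\varphi_i+c\beta_i)z=0$ in $N$. By \eqref{eq-res}, there is a square
matrix $T$ over $R$, which we take homogeneous of weight $r-2$, such that
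\begin{equation}\label{eq-T}
\varphi T=h\beta,\qquad \beta T=\varphi+c\beta.
\end{equation}
It follows that both $\varphi$ and $\beta$ annihilate the vectors
\[
\theta_{ij}=\beta_iTe_j-\beta_jTe_i+\varphi_ie_j-\varphi_je_i.
\]
So $\theta_{ij}=\Psi w_{ij}$ for unique $w_{ij}\in R^r$. Set
$a=-\delta\,w_{r+1,r+2}(0)$. The first $r$ entries of $\theta_{r+1,r+2}$ lie in
$(x,y)$, so $M(0)a=0$. Next, expanding the definition gives
\[
\beta_i\theta_{jk}+\beta_j\theta_{ki}+\beta_k\theta_{ij}
=-(\Delta_{jk}e_i+\Delta_{ki}e_j+\Delta_{ij}e_k).
\]
Take $i\leq r$ and $(j,k)=(r+1,r+2)$. By \eqref{eq-BE} and Cramer's rule for
the matrix $(\Psi\,|\,e_j\,|\,e_k)$ and the vector $e_i$, the right-hand side
equals $-\delta\,\Psi(\adj M)e_i$. Since $\Psi$ is injective,
\[
b_iw_{r+1,r+2}+xw_{r+2,i}+yw_{i,r+1}=-\delta(\adj M)e_i.
\]
Setting $x=y=0$ yields $\adj M(0)=ab$. Thus $(M(0),a,b)$ is an $A$-point of
$W_r$. Together with $x_0$, $y_0$, and the $\binom{r-1}2$ coefficients in $f$
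of the monomials divisible by $x$, it defines a morphism
\[
\iota\colon U_r\longrightarrow W_r\times\bA^{2+\binom{r-1}2}.
\]

\smallskip
\emph{Step} 3: \emph{$\iota$ is a closed immersion.}
The components of $\iota$ are homogeneous of positive weight. By the graded
Nakayama lemma, it suffices to show that the ideal $J$ which they generate is
$A_+$. We compute modulo $J$.

We have $b=0$ and $M(0)=0$, and then $\beta\Psi=0$ forces $\Psi=\bar\Psi$. Now
$\varphi\Psi=0$ reads $yF_j=xF_{j+1}$ and $yf=xg$. The first equations give
$x^{r-1}\mid F_1$, hence $F_i=x^{r-i}y^{i-1}$ for all $i$. The last gives
$x\mid f$, hence $f=g=0$. So $\Phi=\bar\Phi$. Since $a=0$, the vector
\[
xTe_{r+2}-yTe_{r+1}=\bar\Psi\,w_{r+1,r+2}
\]
has entries in $(x,y)^2$, so $Te_{r+1}$ has entries in $(x,y)$. By
\eqref{eq-T}, $xh\in(x,y)^r$ and $cx\in(x,y)^2$. As $\deg h\leq r-2$, we get
$h=c=0$. The relations \eqref{eq-rel} have become the generators of $I_r$. Thus
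the universal family over $A/J$ is the constant family $I_r$, which means
$J=A_+$.

\smallskip
\emph{Step} 4: \emph{Dimension.}
By Lemma~\ref{lem-W}, the target of $\iota$ is integral of dimension
$r^2+2+\binom{r-1}2=3n$. Any $n$ linearly independent polynomials remain
independent on $n$ general points, so $U_r$ contains the general reduced
subscheme and $\dim U_r\geq3n$. Hence $\iota$ is an isomorphism.
\end{proof}

\begin{remark}
Vectors and covectors are the same for $\SL_2$, so $W_3$ is the cone over
$G(2,6)$, and the case $r=3$ is a theorem of Katz \cite{Kat94}. In general,
$W_r$ is the critical locus of $\det M-bMa$. We were led to it by the shape of
the polynomial $F_{1321}$ that Hu computed for $I_4$ in
\cite[Section 4.3.4]{Hu25}. The ideal \eqref{eq-W} was studied, and shown to be
Gorenstein, by Kustin \cite{Kus95}.
\end{remark}

\section{Linkage and local properties of Hilbert schemes}\label{sec-prop}

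In this section we prove Theorem~\ref{thm-local} and bound the singularities of
the universal ideal. One definition covers both tasks. For an ideal sheaf
$\mathfrak a$ with local generators $s_j$, write
$|\mathfrak a|^2=\sum|s_j|^2$. Up to locally bounded factors, this does not
depend on the generators.

\begin{definition}\label{def-good}
Let $m\in\{0,2\}$. A point $I\in H_n$ is \emph{$m$-good} if $H_n$ is normal and
Gorenstein at $I$ and, for a generator $\sigma$ of $\omega_{H_n}$ at $I$, the
measure
\[
|\sigma\wedge dx\wedge dy\wedge dz|^2\big/|\cI|^{2m}
\]
is integrable near every point of $\{I\}\times\bA^3$.
\end{definition}

By \ref{nota}\eqref{nota-L2}, $0$-good means normal and Gorenstein with at most
a rational singularity. In the language of pairs, $2$-good adds that
$(H_n\times\bA^3,\cI^2)$ is klt along $\{I\}\times\bA^3$. The set of $m$-good
points is stable under the automorphisms of $\bA^3$. It is open in the
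classical topology, because the universal subscheme is finite over $H_n$. The
single point of $H_0$ is $m$-good.

\subsection{Linkage}

\begin{lemma}\label{lem-link}
Let $I\in H_n$, and let $f=(f_1,f_2,f_3)$ be a triple of elements of $I$
generating an $\fm$-primary ideal of colength $n+n'$. Then $I'=(f):I$ has
colength $n'$, and $I$ is $m$-good if and only if $I'$ is.
\end{lemma}

\begin{proof}
Let $P\subset S$ be the space of polynomials of degree at most $d$, with $d$
large. Then $f\in P^3$, and the kernel $\mathcal K$ of
$P\otimes\cO_{H_n}\to V$ is a vector bundle which generates $\cI$. The total
space $E$ of $\mathcal K^{\oplus3}$ parametrizes pairs $(Z,g)$ with $g\in P^3$
vanishing on $Z$. Define $E'\to H_{n'}$ in the same way.

We claim that the analytic germs $(E,(I,f))$ and $(E',(I',f))$ are isomorphic
over $(P^3,f)$. Since $f$ is a regular sequence, the germ at $(f,0)$ of
$\{g=0\}\subset P^3\times\bA^3$ is finite and flat over $(P^3,f)$. Let
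$\mathcal C$ be its structure algebra, which is free of rank $n+n'$. As $S/(f)$
is Gorenstein, there is a linear form $\tau$ on $\mathcal C$ for which the
pairing $\tau(\xi\eta)$ is perfect. On germs over $(P^3,f)$, the germ
$(E,(I,f))$ represents the ideals in the pullback of $\mathcal C$ which have a
free quotient and specialize to $I/(f)$; likewise for $E'$. The orthogonal
complement of such an ideal is its annihilator. It is again an ideal with a
free quotient, now of rank $n'$, and its formation commutes with base change
and is involutive. This proves the claim and the assertion on the colength.

In particular, $H_n$ is normal and Gorenstein at $I$ if and only if $H_{n'}$ is
so at $I'$. Assume this, and let $\sigma_E$ generate $\omega_E$ at $(I,f)$.
Consider the condition that
\begin{equation}\label{eq-sym}
|\sigma_E\wedge dx\wedge dy\wedge dz|^2\big/|g(x,y,z)|^{2m}
\end{equation}
be integrable near every point of $\{(I,f)\}\times\bA^3$. By the claim, it is
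the same condition for $E$ and for $E'$. So it suffices to show that it is
equivalent to $I$ being $m$-good.

A local frame $s=(s_1,\dots,s_l)$ of $\mathcal K$ generates $\cI$, and $g=ts$,
where the $3\times l$ matrix $t$ is the fiber coordinate of $E$. We may take
$\sigma_E=\sigma\wedge dt$. For any ball $\Omega$ in the space of matrices $t$,
there are constants $C_1,C_2>0$ with
\[
C_1|s|^{-2m}\leq\int_\Omega|ts|^{-2m}\,|dt|^2\leq C_2|s|^{-2m}
\qquad(0\neq s\in\bC^l).
\]
Indeed, by homogeneity we may assume $|s|=1$. Then $t\mapsto ts$ is an
orthogonal projection onto $\bC^3$, where $|w|^{-2m}$ is locally integrable
because $m<3$. Integrating \eqref{eq-sym} over $t$ first gives the equivalence.
\end{proof}

\subsection{Borel fixed ideals}\label{sec-borel}

The closure of every $\GL_3$-orbit in $H_n$ contains a Borel fixed ideal.
Indeed, by scaling, it meets the projective scheme of subschemes supported at
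$0$, and the Borel fixed-point theorem applies to the intersection. Orbits have
the same closure in the Zariski and classical topologies. So \emph{a point is
$m$-good as soon as a Borel fixed ideal in its orbit closure is}.

For a suitable choice of Borel subgroup, the Borel fixed ideals are the
monomial ideals $I$ such that the set $\lambda$ of monomials outside $I$ is
stable under replacing a factor $z$ by $y$, or a factor $y$ by $x$
\cite[Proposition 2.3]{MS05}.

\begin{lemma}\label{lem-borel}
Let $I\neq I_3,I_4$ be a Borel fixed ideal of colength $n$, where
$1\leq n\leq7$. Then $I$ contains an $\fm$-primary ideal $(f_1,f_2,f_3)$ of
colength less than $2n$.
\end{lemma}

\begin{proof}
Let $x^k$ and $y^l$ be the least powers of $x$ and $y$ in $I$, so that
$l\leq k$. Suppose first that $z\in I$. The set $\lambda$ contains
$1,\dots,x^{k-1}$ and all monomials in $x,y$ of degree less than $l$. Hence
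$n\geq k+\binom l2$, and $l\leq3$. The colength $kl$ of $(x^k,y^l,z)$ is at
most $n$, $2n-2$, $3n-9$ for $l=1,2,3$, respectively, so it is less than $2n$.

Now suppose $z\notin I$. Then $\lambda$ contains $1,x,y,z$ and at most three
quadratic monomials. If it contains none, then $I=I_3$. If it contains
$x^2,xy,y^2$, then $I=I_4$. Stability leaves three cases:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l|l}
\text{quadrics in }\lambda&n&(f_1,f_2,f_3)&\text{colength}\\ \hline
x^2&n=k+2,\ k\geq3&(xy,\ xz+y^2,\ z^2+x^k)&4+(k+2)\\
x^2,\ xy&n\geq k+3&(xz,\ y^2,\ z^2+x^k)&4+2k\\
x^2,\ xy,\ xz&n=7&(x^3,\ y^2,\ z^2)&12
\end{array}
\]
The first two colengths follow from the additivity of intersection
multiplicities in the factors of $f_1$. In each row, the colength is less
than $2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
Since $X^{[n]}$ is locally analytically isomorphic to $H_n$, we must show that
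every point of $H_n$ is $0$-good for $n\leq7$. We use induction on $n$, and we
need only treat Borel fixed ideals. For $I_3$ and $I_4$, apply
Proposition~\ref{prop-chart} and Lemma~\ref{lem-W}. For the others,
Lemmas~\ref{lem-borel} and~\ref{lem-link} reduce the question to an ideal of
colength $n'<n$.
\end{proof}

For $n\leq7$, the scheme $\Hilb^n(\mathbb P^3)$ is thus normal. It is also
connected \cite{Har66}. Hence its open subscheme $H_n$ is a variety, in which
the smooth open set $H_n^\circ$ of reduced subschemes is dense.

\subsection{The canonical sheaf and the universal ideal}

Let $(x_i,y_i,z_i)$ be the points of a reduced subscheme and $\epsilon_i\in V$
the corresponding idempotents. In the expression
\[
\kappa=\Bigl(\bigwedge_{i=1}^n dx_i\wedge dy_i\wedge dz_i\Bigr)\otimes
(\epsilon_1\wedge\dots\wedge\epsilon_n),
\]
both factors are alternating under $\fS_n$. So $\kappa$ is a nowhere vanishing
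section of $\omega_{H_n}\otimes\det V$ over $H_n^\circ$.

\begin{lemma}\label{lem-can}
For $n\leq7$, the section $\kappa$ extends to a trivialization of
$\omega_{H_n}\otimes\det V$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the quotient, by the free action of $\GL_n$, of the space
of triples $(X_1,X_2,X_3)$ of $n\times n$ matrices with a cyclic vector. It is
smooth, and $H_n\subset\mathcal N$ is defined by the vanishing of the
commutators. In other words, $H_n$ is the scheme-theoretic critical locus of
$\tr X_1[X_2,X_3]$; see \cite[Proposition 3.1]{BBS13}. The bundle $V$ extends
to $\mathcal N$, and the exact sequence
\[
0\longrightarrow\End V\longrightarrow(\End V)^{\oplus3}\oplus V
\longrightarrow T_{\mathcal N}\longrightarrow0
\]
gives $\omega_{\mathcal N}\cong(\det V)^{-1}$. By adjunction, on the smooth
locus of $H_n$ the line bundle $\omega_{H_n}\otimes\det V$ is the determinant
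of the normal bundle. The Hessian is a nondegenerate quadratic form on the
normal bundle, so the square of this line bundle is trivial.

In such a trivialization, $\kappa^2$ is a unit on $H_n^\circ$. It is constant,
because the diagonals have codimension $3$ in $(\bA^3)^n$. So $\kappa$ has no
zeros or poles on the smooth locus, and we conclude by normality.
\end{proof}

\begin{proposition}\label{prop-2good}
For $n\leq6$, every point of $H_n$ is $2$-good.
\end{proposition}

\begin{proof}
We use induction on $n$. By Lemmas~\ref{lem-borel} and~\ref{lem-link}, every
Borel fixed ideal of colength $n$ other than $\fm^2$ is $2$-good. So only $n=4$
needs an argument.

A subscheme of the plane $z=0$ is $2$-good, since its orbit closure consists of
subschemes of planes and therefore misses $\fm^2$. Let $Z\in H_4$ be any
subscheme not defined by the square of a maximal ideal. Its tangent spaces have
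dimension at most $2$, so a general linear projection embeds it in $\bA^2$.
Then, in suitable linear coordinates, $Z$ lies on a graph $z=q(x,y)$, and an
automorphism of $\bA^3$ moves it into the plane $z=0$. So $Z$ is $2$-good. Up
to translation, only $\fm^2$ remains.

Let $\mathfrak a\subset\cO_{H_4}$ be the ideal generated by $\cI$ on
$H_4\times\{0\}$. The automorphism $(Z,p)\mapsto(Z-p,p)$ of $H_4\times\bA^3$
identifies $\cI$ with the pullback of $\mathfrak a$. Hence the integrability
condition of Definition~\ref{def-good} holds at $(Z,p)$ if and only if
$\mu=|\sigma|^2/|\mathfrak a|^4$ is integrable near $Z-p$. On $U_3$, the
measure $\mu$ is therefore locally integrable away from the point $\fm^2$.
(At the other translates of $\fm^2$, the ideal $\mathfrak a$ is trivial and
Theorem~\ref{thm-local} applies.) We must prove integrability near $\fm^2$.

On $U_3$, the bundle $\det V$ is generated by $1\wedge x\wedge y\wedge z$. By
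Lemma~\ref{lem-can}, we may take
\[
\sigma=\frac{\bigwedge_{i=1}^4dx_i\wedge dy_i\wedge dz_i}
{\det(1,x_i,y_i,z_i)_{1\leq i\leq4}},
\]
which has weight $12-3=9$ under the scaling of $\bA^3$. The ideal $\mathfrak a$
is generated by the constant terms in the expansions of the six quadratic
monomials, and these have weight $2$. So scaling by $t$ multiplies $\mu$ by
$|t|^{18-8}=|t|^{10}$. Since $\cO(U_3)$ is positively graded, there is a
compact set $C\subset U_3\setminus\{\fm^2\}$ such that
$\bigcup_{j\geq0}2^{-j}\cdot C$ is a punctured neighborhood of $\fm^2$. Its
measure is at most $\sum_j2^{-10j}\mu(C)<\infty$.
\end{proof}

\section{Direct images and Euler characteristics of tautological sheaves}
\label{sec-euler}

We now pass from singularities to cohomology. We use the relative
Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM87} in the following form. If
$\alpha\colon Y\to W$ is a projective, surjective, generically finite morphism
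of varieties, $Y$ is smooth, and $\cL$ is an $\alpha$-nef line bundle, then
\begin{equation}\label{eq-KV}
R^i\alpha_*(\omega_Y\otimes\cL)=0\quad\text{for }i>0.
\end{equation}

\subsection{Adding a point}

Let $\Gamma_n=(S^{\otimes n})^{\fS_n}$ be the coordinate ring of
$(\bA^3)^{(n)}$, and put
\[
\cF_n^{a,b}=\omega_{H_n}\otimes\wedge^aV\otimes\wedge^bV.
\]
We count the zero module as maximal Cohen--Macaulay.

\begin{proposition}\label{prop-mcm}
Let $n\leq7$. For all $a,b$, we have $H^i(H_n,\cF_n^{a,b})=0$ for $i>0$, and
$H^0(H_n,\cF_n^{a,b})$ is a maximal Cohen--Macaulay $\Gamma_n$-module.
\end{proposition}

\begin{proof}
The case $n=0$ is trivial. We assume the statement for some $n\leq6$ and prove
it for $n+1$. The varieties $B=H_n\times\bA^3$ and $H_{n+1}$ are projective
over $(\bA^3)^{(n+1)}$, and $(Z,p)\mapsto Z\cup\{p\}$ is a rational map between
them over this base. Resolving the closure of its graph gives a smooth variety
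$Y$ and projective morphisms
\[
B\xleftarrow{\ \alpha\ }Y\xrightarrow{\ \gamma\ }H_{n+1},
\]
where $\alpha$ is birational and $\gamma$ is generically finite of degree
$n+1$.

Let $\cZ,\cZ'\subset Y\times\bA^3$ be the pullbacks of the two universal
subschemes. The scheme $\cZ'$ contains $\cZ$ and the graph of
$p\colon Y\to\bA^3$, since this holds generically and all three are flat over
the variety $Y$. So there is an exact sequence
\begin{equation}\label{eq-L}
0\longrightarrow\cL\longrightarrow\gamma^*V\longrightarrow\alpha^*V
\longrightarrow0,
\end{equation}
where $\cL$ is the line bundle on $Y$ given by $I_{\cZ}/I_{\cZ'}$. Evaluation
at $p$ maps $\cL$ onto the nonzero ideal $\cI\cdot\cO_Y$. Therefore
$\cL\cong\cI\cdot\cO_Y=\cO_Y(-D)$ for an effective divisor $D$. As a quotient
of $\alpha^*\cI$, the bundle $\cL$ is $\alpha$-nef.

\smallskip
\emph{Pushing forward along $\alpha$.} We claim that
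\begin{equation}\label{eq-alpha}
R\alpha_*(\omega_Y\otimes\cL^k)\cong\omega_B\quad\text{for }k=0,1,2.
\end{equation}
The higher direct images vanish by \eqref{eq-KV}, and
$\alpha_*\omega_Y(-kD)\subset\omega_B$ because $B$ is normal. Conversely, let
$\eta$ be a local generator of $\omega_B$ and $s$ a local equation of $D$. By
Proposition~\ref{prop-2good}, the form $\alpha^*\eta/s^2$ is locally square
integrable, hence regular. This gives the opposite inclusion.

\smallskip
\emph{Pushing forward along $\gamma$.} We claim that $\omega_{H_{n+1}}$ is a
direct summand of $R\gamma_*\omega_Y$. By \eqref{eq-KV}, the latter is
$\gamma_*\omega_Y$. Local sections of $\omega_{H_{n+1}}$ are locally square
integrable by Theorem~\ref{thm-local}, so their pullbacks are regular on $Y$.
This defines a map $\omega_{H_{n+1}}\to\gamma_*\omega_Y$. Its composition with
the trace map $\gamma_*\omega_Y\to\omega_{H_{n+1}}$ is multiplication by $n+1$,
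which proves the claim.

\smallskip
By the projection formula, $H^i(H_{n+1},\cF_{n+1}^{a,b})$ is thus a direct
summand of the $\Gamma_{n+1}$-module $H^i(Y,\mathcal G)$, where
$\mathcal G=\omega_Y\otimes\gamma^*(\wedge^aV\otimes\wedge^bV)$. By
\eqref{eq-L}, the bundle $\mathcal G$ has a filtration with quotients
\[
\omega_Y\otimes\cL^{j+k}\otimes\alpha^*(\wedge^{a-j}V\otimes\wedge^{b-k}V),
\qquad j,k\in\{0,1\}.
\]
By \eqref{eq-alpha}, the $i$th cohomology of such a quotient is
$H^i(H_n,\cF_n^{a-j,b-k})\otimes_{\bC}S$. By induction, this vanishes for
$i>0$. For $i=0$, it is maximal Cohen--Macaulay over $\Gamma_n\otimes S$, and
hence over $\Gamma_{n+1}$, because $\Gamma_{n+1}\subset\Gamma_n\otimes S$ is a
finite extension. Extensions and direct summands of maximal Cohen--Macaulay
modules are maximal Cohen--Macaulay, so the induction is complete.
\end{proof}

\subsection{The McKay-type isomorphism and Zhou's formula}

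\begin{proof}[Proof of Theorem~\ref{thm-mckay}]
By Lemma~\ref{lem-can}, on $H_n$ we have
$(\wedge^aV)^\vee\otimes\wedge^bV\cong\cF_n^{n-a,b}$. So for $\bA^3$ with
trivial $K$ and $L$, Proposition~\ref{prop-mcm} says that the left-hand side of
\eqref{eq-mckay} is a maximal Cohen--Macaulay sheaf placed in degree $0$. Since
$\rho$ is proper, this property can be checked analytically locally on
$X^{(n)}$. Given a cycle on $X$, choose disjoint coordinate balls around the
points of its support on which $K$ and $L$ are trivial, and identify them with
disjoint balls in $\bC^3$. This shows that the property holds for all $X,K,L$.

The right-hand side of \eqref{eq-mckay} is maximal Cohen--Macaulay as well,
being a direct summand of the direct image of a vector bundle under the finite
map $\pi$. Over the open set of reduced cycles, $\rho$ is an isomorphism, $\pi$
is an $\fS_n$-torsor, and $K^{[n]},L^{[n]}$ pull back to
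$K^{\boxplus n},L^{\boxplus n}$. So the two sides agree there. The complement
of this open set is empty or has codimension $3$, so each side is the direct
image of its restriction. The isomorphism therefore extends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let
\[
\mathcal E=\wedge^\bullet(K^\vee\oplus L)
=\cO_X\oplus K^\vee\oplus L\oplus(K^\vee\otimes L),
\]
with $K^\vee$ and $L$ odd, and let $\phi$ act on the four summands by
$1,v,u,uv$. Then
$\wedge^\bullet(K^{\boxplus n})^\vee\otimes\wedge^\bullet L^{\boxplus n}
\cong\mathcal E^{\boxtimes n}$, where $\fS_n$ permutes the factors with the
Koszul signs. Regard $E=H^*(X,\mathcal E)$ as a super vector space, with parity
the sum of the cohomological and exterior degrees. For $n\leq7$,
Theorem~\ref{thm-mckay} and the K\"unneth formula give
\[
\bigoplus_{a,b}\Ext^*\bigl(\wedge^aK^{[n]},\wedge^bL^{[n]}\bigr)
\cong(E^{\otimes n})^{\fS_n}=\Sym^nE,
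\]
and $\phi$ acts on the summand $(a,b)$ by $v^au^b$. Taking supertraces,
\[
\chi\bigl(\Lambda_{-v}K^{[n]},\Lambda_{-u}L^{[n]}\bigr)
=\str(\phi\mid\Sym^nE).
\]
Finally, for a diagonal operator on a finite-dimensional super vector space,
\[
\sum_{n\geq0}\str(\phi\mid\Sym^nE)\,Q^n
=\exp\Bigl(\sum_{n\geq1}\str(\phi^n\mid E)\frac{Q^n}n\Bigr).
\]
Indeed, both sides are multiplicative in $E$, and for a line with eigenvalue
$t$ both equal $(1-tQ)^{-1}$ if the line is even and $1-tQ$ if it is odd. Since
$\str(\phi^n\mid E)=\chi(\Lambda_{-v^n}K,\Lambda_{-u^n}L)$, we obtain
\eqref{eq-zhou} modulo $Q^8$.
\end{proof}

\begin{remark}
The bound $n\leq7$ comes only from Lemma~\ref{lem-borel}. That lemma fails for
the ideal $(x^4,x^2y,x^2z,y^2,yz,z^2)$ of colength $8$. This ideal is integral
over $(x^4,y^2,z^2)$, so it contains no complete intersection of colength less
than $16$.
\end{remark}

\begin{thebibliography}{KMM87}

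\bibitem[BBS13]{BBS13} K.~Behrend, J.~Bryan, and B.~Szendr\H{o}i,
\emph{Motivic degree zero Donaldson--Thomas invariants},
Invent. Math. \textbf{192} (2013), 111--160.

\bibitem[Bou87]{Bou87} J.-F.~Boutot,
\emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs},
Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[BE74]{BE74} D.~A.~Buchsbaum and D.~Eisenbud,
\emph{Some structure theorems for finite free resolutions},
Adv. Math. \textbf{12} (1974), 84--139.

\bibitem[Buc81]{Buc81} R.-O.~Buchweitz,
\emph{Contributions \`a la th\'eorie des singularit\'es},
thesis, Universit\'e Paris VII, 1981.

\bibitem[Dan01]{Dan01} G.~Danila,
\emph{Sur la cohomologie d'un fibr\'e tautologique sur le sch\'ema de Hilbert
d'une surface}, J. Algebraic Geom. \textbf{10} (2001), 247--280.

\bibitem[EGL01]{EGL01} G.~Ellingsrud, L.~G\"ottsche, and M.~Lehn,
\emph{On the cobordism class of the Hilbert scheme of a surface},
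J. Algebraic Geom. \textbf{10} (2001), 81--100.

\bibitem[Hai98]{Hai98} M.~Haiman,
\emph{$t,q$-Catalan numbers and the Hilbert scheme},
Discrete Math. \textbf{193} (1998), 201--224.

\bibitem[Hai01]{Hai01} M.~Haiman,
\emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture},
J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem[Har66]{Har66} R.~Hartshorne,
\emph{Connectedness of the Hilbert scheme},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{29} (1966), 5--48.

\bibitem[Hu21]{Hu21} X.~Hu,
\emph{An inclusion-exclusion principle for tautological sheaves on Hilbert
schemes of points}, arXiv:2101.05179.

\bibitem[Hu25]{Hu25} X.~Hu,
\emph{On singular Hilbert schemes of points: Local structures and tautological
sheaves}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Article 15;
arXiv:2101.05236.

\bibitem[JRS24]{JRS24} J.~Jelisiejew, R.~Ramkumar, and A.~Sammartano,
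\emph{The Hilbert scheme of points on a threefold: broken Gorenstein structures
and linkage}, arXiv:2409.17009.

\bibitem[Kat94]{Kat94} S.~Katz,
\emph{The desingularization of $\mathrm{Hilb}^4\mathbb P^3$ and its Betti
numbers}, in: Zero-dimensional schemes (Ravello, 1992), de Gruyter, Berlin,
1994, 231--242.

\bibitem[KMM87]{KMM87} Y.~Kawamata, K.~Matsuda, and K.~Matsuki,
\emph{Introduction to the minimal model problem}, in: Algebraic geometry
(Sendai, 1985), Adv. Stud. Pure Math. \textbf{10}, North-Holland, 1987,
283--360.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Univ. Press, 1998.

\bibitem[Kru18]{Kru18} A.~Krug,
\emph{Remarks on the derived McKay correspondence for Hilbert schemes of points
and tautological bundles}, Math. Ann. \textbf{371} (2018), 461--486.

\bibitem[Kus95]{Kus95} A.~R.~Kustin,
\emph{Ideals associated to two sequences and a matrix},
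Comm. Algebra \textbf{23} (1995), 1047--1083.

\bibitem[MS05]{MS05} E.~Miller and B.~Sturmfels,
\emph{Combinatorial commutative algebra},
Grad. Texts in Math. \textbf{227}, Springer, 2005.

\bibitem[Niu14]{Niu14} W.~Niu,
\emph{Singularities of generic linkage of algebraic varieties},
Amer. J. Math. \textbf{136} (2014), 1665--1691.

\bibitem[Sca09]{Sca09} L.~Scala,
\emph{Cohomology of the Hilbert scheme of points on a surface with values in
representations of tautological bundles},
Duke Math. J. \textbf{150} (2009), 211--267.

\bibitem[WZ14]{WZ14} Z.~Wang and J.~Zhou,
\emph{Tautological sheaves on Hilbert schemes of points},
J. Algebraic Geom. \textbf{23} (2014), 669--692.

\bibitem[Wey46]{Wey46} H.~Weyl,
\emph{The classical groups. Their invariants and representations},
2nd ed., Princeton Univ. Press, 1946.

\end{thebibliography}

\end{document}
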